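\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\TT{\mathbb T}\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}\def\pa{\partial}\def\na{\nabla}
\def\JJ{\mathbf J}\def\FF{\mathsf F}\def\ba{\mathbf a}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cN{\mathcal N}\def\cJ{\mathcal J}\def\cA{\mathcal A}\def\cT{\mathcal T}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Def}{Def}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}
\title{A sharp stability criterion for spherical galactic models}
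\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the spherically symmetric steady states of the three dimensional gravitational Vlasov-Poisson system which decrease with the particle energy. Lemou, M\'ehats and Rapha\"el proved that the isotropic ones are orbitally stable, and asked for a sharp criterion in the anisotropic case. We answer this question for integral stability, where a perturbation of small total size may be delivered in finitely many instalments: {\it a model is stable if and only if it is isotropic}. We need neither a growing mode nor a lower bound on the anisotropy. As a consequence, no anisotropic model has a Lipschitz Lyapunov functional in the energy space. The proof uses echoes to recycle a small phase mixed perturbation, whose own gravity releases the free energy of the galaxy.
\end{abstract}
\maketitle

\section{Introduction and main results}

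\subsection{The gravitational Vlasov-Poisson system}

A collisionless galaxy is described by a density $f(t,z)\ge0$, $z=(x,v)\in\RR^6$, which solves
\begin{equation}\label{vp}
\pa_tf+v\cdot\na_xf-\na\phi_f\cdot\na_vf=0,\qquad \phi_f=-\frac1{4\pi|x|}*\rho_f,\quad\rho_f=\int f\,dv.
\end{equation}
Data in $C_c^\infty$ generate global solutions in the same class \cite{Pf}. These keep their Hamiltonian $\mathcal H(f)=\frac12\int|v|^2f-\frac12\int|\na\phi_f|^2$ and their decreasing rearrangement $f^*$. We write $\|\cdot\|$ for the norm of $L^1(\RR^6)$, and
$$\|f\|_{\mathcal E}=\|(1+|v|^2)f\|,\qquad\dist(f,Q)=\inf_{x_0\in\RR^3}\|f-Q(\cdot-x_0,\cdot)\|_{\mathcal E}.$$

By a {\it nonincreasing model} we mean a nonzero, compactly supported, spherically symmetric steady state
$$Q=F(e,\ell),\qquad e=\tfrac12|v|^2+\phi_Q(x),\quad\ell=|x\wedge v|^2.$$
Here $F\ge0$ is continuous on $\RR\times\RR_+$, vanishes for $e\ge e_0$ with some $e_0<0$, and is $C^1$ with $\pa_eF<0$ on $\{F>0\}$. The model is {\it isotropic} if $Q$ is a function of $e$ alone, and {\it anisotropic} otherwise. The King and Michie models are standard examples of the two kinds \cite{BT}.

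\subsection{Previous results}

The linear theory goes back to Antonov \cite{A} and to Doremus, Baumann and Feix \cite{DBF}. After the work of Guo and Rein \cite{GR} and of Guo and Lin \cite{GL} on the King model, Lemou, M\'ehats and Rapha\"el proved that all nonincreasing models are nonlinearly stable under radial perturbations \cite{LMR1}. They then proved that the isotropic ones are orbitally stable under all perturbations \cite{LMR2}; see \cite{Le} for a quantitative version. Their result comes from the following variational statement.

\begin{theorem}[{\cite[Proposition 4.1 and Section 5]{LMR2}}]\label{thLMR}
Let $Q$ be an isotropic nonincreasing model and let $M>0$. There is $\delta_0>0$, and for each $\eps>0$ there is $\eta_0>0$, such that
$$0\le f\le M,\quad\|f^*-Q^*\|_{L^1}\le\eta_0,\quad\mathcal H(f)\le\mathcal H(Q)+\eta_0,\quad\dist(f,Q)\le\delta_0$$
imply $\dist(f,Q)\le\eps$.
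\end{theorem}

Finding a sharp criterion for anisotropic models is left as an open problem in \cite{LMR2}. The astrophysical literature on this question is mostly linear or numerical. Models dominated by eccentric orbits have growing modes, known as the radial orbit instability \cite{PP,PS}, whereas mildly anisotropic ones look stable in simulations \cite{BT}. Perez and Aly \cite{PA} showed that the energy is positive on a restricted class of nonradial perturbations. Rigorous growing modes for nonmonotone models were found in \cite{WGLZ}. Physicists have also stressed that modes of negative energy are a source of instability which the spectrum need not detect \cite{MPf}, in particular in the presence of dissipation \cite{BKMR,MP}.

\subsection{Statement of the result}

We measure perturbations in the energy space of \cite{LMR2}, but we allow them to be delivered in several instalments.

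\begin{definition}
A {\it chain} is a finite list of solutions $f_1,\dots,f_n\ge0$ of \eqref{vp} with values in $C_c^\infty$, where $f_m$ is defined on $[0,T_m]$. Its {\it cost} from $Q$ is
$$\|f_1(0)-Q\|_{\mathcal E}+\sum_{m<n}\|f_{m+1}(0)-f_m(T_m)\|_{\mathcal E}.$$
The state $Q$ is {\it integrally stable} if for all $M,\eps>0$ there is $\eta>0$ such that every chain bounded by $M$ and of cost at most $\eta$ satisfies $\dist(f_m(t),Q)\le\eps$ for all $m$ and $t$.
\end{definition}

This is the orbital form of a notion introduced by Vrko\v c \cite{V} for differential equations. Note that the {\it sum} of all the perturbations is small, however long the chain lasts.

\begin{theorem}[Sharp stability criterion]\label{thm}
A nonincreasing model $Q$ is integrally stable if and only if it is isotropic. More precisely, if $Q$ is anisotropic, there is $\eps_0>0$ such that for every $\eta>0$ some chain of cost at most $\eta$, bounded by $2\|Q\|_{L^\infty}+4$, ends at $L^1$ distance at least $\eps_0$ from all translates of $Q$.
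\end{theorem}

\begin{corollary}[No Lyapunov functional]\label{cor}
Let $Q$ be anisotropic and $0<\eps\le\eps_0$. Let $\mathcal L$ be a functional on
$$\{0\le f\le2\|Q\|_{L^\infty}+4,\ \dist(f,Q)\le2\eps\}$$
which is Lipschitz for $\|\cdot\|_{\mathcal E}$ and nonincreasing along smooth solutions of \eqref{vp}. Then
$$\inf\{\mathcal L(f):\ \dist(f,Q)\ge\eps\}\le\mathcal L(Q).$$
\end{corollary}

\noindent{\it Comments on Theorem \ref{thm}.}

\step{1. On the assumptions.} The class of models is that of the radial stability theorem of \cite{LMR1}. Nothing is assumed about the linearized operator, and the anisotropy may be arbitrarily weak and confined to a small set of orbits. Thus any model in this class which is spectrally stable but anisotropic is still integrally unstable.

\step{2. Lyapunov functionals.} For isotropic $Q$, the analysis of \cite{LMR2} shows that $\mathcal H(f)+C\|f^*-Q^*\|_{L^1}$ violates the conclusion of Corollary \ref{cor}. The corollary is a statement about the unperturbed equation. It says that no Lipschitz conservation law or monotonicity formula, known or not, can play this role for an anisotropic model.

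\step{3. What is not proved.} The number of instalments in our chains grows as $\eta\to0$. We do not prove that a single perturbation at $t=0$ suffices, so the corresponding criterion for Lyapunov stability in the strict sense remains open.

\subsection{Strategy of the proof}\mbox{}

\medskip\noindent{\bf Step 1.} Rearrangements on invariant tori are free.

\smallskip\noindent
After a long time $T$, phase mixing has sent a perturbation to the scale $1/T$, where displacements of size $1/T$ change it completely. This is the mechanism of plasma echoes \cite{GOM,MV,B}. We show that it can produce {\it any} rearrangement on each invariant torus, at a cost which tends to zero (Proposition \ref{free}). The fluctuations of $f$ on the tori therefore form a reserve which can be used again and again. Ensemble controllability results for the Liouville equation, with large potentials, are proved in \cite{KPS}. Here the potentials must be small and self-gravity must be controlled.

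\medskip\noindent{\bf Step 2.} Extraction of the free energy.

\smallskip\noindent
We shape the reserve into short waves. When they focus, their own gravity exchanges momentum between resonant stars, as in Landau's collision operator, and we control the sign of the exchange. This produces any small flux $j$ in action space which conserves the total energy. The reserve gains an amount proportional to $-j\cdot\na\FF$, where $\FF$ is the profile of the steady state (Proposition \ref{cycle}).

\medskip\noindent{\bf Step 3.} Drift along steady states.

\smallskip\noindent
If $Q$ is anisotropic, the level curves of $\FF$ and of the energy cross. There is then an energy conserving flux with $j\cdot\na\FF<0$ wherever $j\ne0$. The reserve is never exhausted, and the galaxy drifts a fixed distance at an arbitrarily small cost.

\medskip
Section 2 collects the properties of steady states and orbits that we need. Sections 3, 4 and 5 carry out the three steps. Two lemmas of Section 2 are proved in the appendices.

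\section{Regular steady states and their orbits}

From now on $M=\|Q\|_{L^\infty}+2$. We write $r=|x|$, $w=x\cdot v/r$ and $L=\sqrt\ell$.

\subsection{Action variables}

Let $\phi$ be radial with $\rho=\Delta\phi\ge0$. A bounded orbit with $L>0$ moves between two radii $r_-\le r_+$, with $w^2=2e-2\phi-\ell/r^2$. Since $u\mapsto\phi(1/u)$ is convex,
\begin{equation}\label{apse}
w^2\ge\ell\Big(\frac1r-\frac1{r_+}\Big)\Big(\frac1{r_-}-\frac1r\Big),\qquad\text{hence}\qquad\int_{r_-}^{r_+}\frac{L\,dr}{r^2|w|}\le\pi .
\end{equation}
The same holds for any interval on which $w^2>0$. In H\'enon's variables $s=r^2$, $Y(s)=2s\phi$, we have $2Y''=\rho+\phi'/r$ and
\begin{equation}\label{henon}
sw^2=(s-s_-)(s_+-s)\,Y[s_-,s,s_+],\qquad Y[s_-,s,s_+]\ge\frac\ell{4s_+^2}.
\end{equation}
Brackets denote divided differences, and the lower bound follows from \eqref{apse}. The radial action $J=\frac1\pi\int_{r_-}^{r_+}|w|\,dr$ satisfies
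\begin{equation}\label{period}
2\pi\,(\pa_eJ,-\pa_LJ)=\int_{s_-}^{s_+}\frac{(1,L/s)\,ds}{\sqrt{(s-s_-)(s_+-s)Y[s_-,s,s_+]}} .
\end{equation}
We set $\JJ=(J,L)$ and $\Omega=\pa e/\pa\JJ$.

We recall some classical facts for smooth $\phi$, see \cite{BT}. The map $(e,L)\mapsto\JJ$ is a diffeomorphism up to the circular orbits $J=0$. Noncircular orbits lie on two dimensional tori, labelled by $I=(\JJ,x\wedge v/L)$. Over a chart of the sphere, these carry angles $\theta\in\TT^2$ conjugate to $\JJ$, and the flow $\Phi_t=(X_t,V_t)$ is $\theta\mapsto\theta+t\Omega$.

We write $U_tu=u\circ\Phi_{-t}$ and $\cT=v\cdot\na_x-\na\phi\cdot\na_v$, and we denote by $\bar u$ the average of $u$ on the tori. Functions of $\JJ$ or $I$ are viewed, and integrated, as functions on phase space. Lebesgue measure projects to a multiple of $L\,d\JJ$, so we set $\dv j=L^{-1}\na_\JJ\cdot(Lj)$. If $\phi$ changes by a radial function $\psi$, then to first order and at a fixed point $z$,
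\begin{equation}\label{dJ}
\delta J=\pa_eJ\,(\psi-\bar\psi).
\end{equation}

\subsection{Antonov's inequality and deformations}

A smooth steady state $P$ is {\it regular} if $P=\FF(\JJ)$ on the bounded orbits and $P=0$ elsewhere, where
\begin{itemize}
\item $\FF\in C_c^\infty([0,\infty)\times(0,\infty))$ and $0\le\FF<M$;
\item $\pa_J\FF<0$ on $\cO=\{\FF>0\}$, and all derivatives of $\FF$ vanish outside $\cO$.
\end{itemize}
We set $F_e=\pa_eJ\,\pa_J\FF$ and $\cU_P=\{z:P>0,\ J>0\}$. Let $\mathfrak H$ be the Hilbert space of spherically symmetric $u$ on $\{P>0\}$ with $\bar u=0$ and $\int u^2/|F_e|<\infty$. The next lemma is Antonov's inequality \cite{A,DBF}. We include a proof, in the spirit of \cite{GR,LMR2}.

\begin{lemma}\label{antonov}
The operator $\cA u=F_e(\phi_u-\overline{\phi_u})$ is compact and self-adjoint on $\mathfrak H$, with spectrum in $[0,1)$.
\end{lemma}

\begin{proof}
Compactness follows from elliptic regularity, and $\langle\cA u,u'\rangle=\int\na\phi_u\cdot\na\phi_{u'}$. Let $\psi=\phi_u$. Define $\Gamma$ along each orbit by $\dot\Gamma=\psi-\bar\psi$ and $\Gamma=0$ at the turning points. The function $y=rw$ solves $\ddot y=-\kappa^2y$ with $\kappa^2=\rho+\phi'/r$, and has no zero between two turning points. Hence $\int\kappa^2\Gamma^2dt\le\int\dot\Gamma^2dt$. Since $\int|F_e|w^2dv=\rho$,
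$$\|\cA u\|_{\mathfrak H}^2=\int|F_e|\dot\Gamma^2=-\int|F_e|\Gamma\psi'w\le\|\cA u\|_{\mathfrak H}\Big(\int\frac\rho{\kappa^2}|\na\psi|^2dx\Big)^{1/2}.$$
As $\rho<\kappa^2$ where $\rho>0$, we get $\|\cA u\|_{\mathfrak H}^2<\langle\cA u,u\rangle$ unless $\cA u=0$.
\end{proof}

\begin{lemma}[Deformation of regular states]\label{deform}
(i) Let $P$ be regular. Each profile of the above type, with the same set $\cO$ and close to $\FF$ in $C^\infty$, is the profile of a unique regular state near $P$, which depends smoothly on it. The derivative in the direction $h$ satisfies
\begin{equation}\label{Pdot}
\dot P=h+F_e(\phi_{\dot P}-\overline{\phi_{\dot P}}),\qquad\|\dot P\|\le C\|h\|.
\end{equation}
(ii) Consider regular states whose profiles are bounded in $C_c^\infty$, and whose mass in a fixed ball $|x|\le R_1$ is bounded below. Then their densities are bounded in $C_c^\infty$.
\end{lemma}

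The proof is in Appendix A. On noncircular orbits we may use $(r_-,r_+)$ as coordinates instead of $\JJ$, and we write $\pa_\pm=\pa/\pa r_\pm$. A regular state is {\it generic} if, on $\cO\cap\{J>0\}$,
\begin{itemize}
\item[(a)] $\det(\pa\Omega/\pa\JJ)\ne0$ and $q\cdot\pa_\pm\Omega\ne0$ almost everywhere, for all $q\in\ZZ^2\setminus\{0\}$;
\item[(b)] the zeros of $\pa_+\Omega$ and of $\pa_-\Omega$ are isolated.
\end{itemize}

\begin{lemma}[Almost all states are generic]\label{generic}
Let $(h_i)$ be dense in $C_c^\infty(\cO)$. Let $\eps_i>0$ be so small that Lemma \ref{deform} (i) applies to $\FF+\sum\mu_ih_i$ when $|\mu_i|<\eps_i$. Then the corresponding state is generic for almost every $\mu$, in the sense of the product of the uniform measures.
\end{lemma}

The proof is in Appendix B.

\subsection{Focusing of phases}

Let $S$ be a smooth real phase near $z\in\cU_P$. A wave $U_t(ae^{iKS})$ has a significant density only where
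$$y(t)=(\na_vU_tS)(\Phi_tz)$$
vanishes. This vector is the position component of the Jacobi field with data $(\na_vS,-\na_xS)$. With $k=\pa_\theta S(z)$,
\begin{equation}\label{jac}
y(t)=-t\,\na_v(k\cdot\Omega)(\Phi_tz)+O(1),
\end{equation}
and the first term lies in the orbital plane. The map $v\mapsto\JJ$ is a submersion where $w\ne0$, and at a turning point the range of its differential is spanned by $\pa_+$ or $\pa_-$. Hence $\na_v(k\cdot\Omega)$ has no zero on the torus if
\begin{equation}\label{G}
k\cdot\pa_+\Omega\ne0\quad\text{and}\quad k\cdot\pa_-\Omega\ne0 .
\end{equation}

We call $S$ {\it outgoing} at $z$ if \eqref{G} holds and $y(t)\ne0$ for $t\ge0$, and {\it incoming} if the same is true for $t\le0$. For $S=\xi\cdot x$ we have $y(t)=-t\xi+O(t^2)$. We call $(z,\xi)$ {\it simple} if \eqref{G} holds and $y(t)\ne0$ for $t\ne0$; then $|y(t)|\ge c|t|$. By \eqref{jac}, these three conditions are open, also with respect to the potential.

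\begin{lemma}\label{simple}
Fix a torus with $\pa_\pm\Omega\ne0$. For almost every $(r,\delta e,\delta L)$, the pair $(z,\xi)$ is simple whenever $z$ lies on the torus, $|x|=r$, $\xi\cdot\na_v(e,L)=(\delta e,\delta L)$, and $\xi$ is not in the orbital plane. Consequently, if $P$ is generic and $\xi\ne0$, then $(z,\xi)$ is simple for almost every $z\in\cU_P$.
\end{lemma}

\begin{proof}
Let $\varpi(r)=\delta e-L\,\delta L/r^2$. The vector $k$ is an invertible linear function of $(\delta e,\delta L)$, so we may assume \eqref{G} and $\varpi(r_\pm)\ne0$. Let $(r(t),\varphi(t))$ be the orbit in polar coordinates, with a turning point at $t=0$ and radial period $T_r$. Let $(\delta r,\delta\varphi)$ be a planar Jacobi field with increments $(\delta e,\delta L)$. Then $w\,\delta\dot r-\dot w\,\delta r=\varpi$, so $\delta r\ne0$ at the turning points. Away from them, set
$$\Gamma=\Big(\varphi,\ \frac{\delta r}w,\ \delta\varphi-\frac{L\,\delta r}{r^2w}\Big),\qquad\text{so that}\qquad\dot\Gamma=\Big(\frac L{r^2},\ \frac\varpi{w^2},\ \frac{\delta L}{r^2}-\frac{L\varpi}{r^2w^2}\Big).$$
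Another choice of the field only adds a constant to $\Gamma$.

The normal component of a Jacobi field vanishing at $t_0$ is a multiple of $r\sin(\varphi-\varphi(t_0))$, and the multiple is nonzero in our case. A second zero at time $t$ therefore requires
$$\Gamma(t)-\Gamma(t_0)\in\pi\ZZ\times\{0\}\times\{0\}.$$
We claim that this happens for countably many $t_0$ only. The isolated solutions $(t_0,t)$ are countable. At any other solution, $\dot\Gamma(t)$ and $\dot\Gamma(t_0)$ are parallel. Now $\dot\Gamma_3-(\delta L/L)\dot\Gamma_1=-(L/r^2)\dot\Gamma_2$. Thus $r(t)=r(t_0)$, except for the countably many $t_0$ at which $\varpi=0$. If $t-t_0\in T_r\ZZ$, the planar part of the field at time $t$ is $\pm(t-t_0)\na_v(k\cdot\Omega)\ne0$. Otherwise $t=mT_r-t_0$ for an integer $m$, and $\varphi(mT_r-t_0)-\varphi(t_0)$ is strictly decreasing in $t_0$. This proves the claim.

By Fubini, almost every $(z,\xi)$ is simple when $P$ is generic. Simplicity is invariant under rotations and under dilations of $\xi$, which gives the last assertion.
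\end{proof}

\section{Rearrangements on invariant tori}

\subsection{Paths and their defects}

Fix an open ball $\mathcal B\subset\RR^6$ which contains the supports of the regular states under consideration. Let $d(f,f')$ be the infimum of the sum of the $L^1$ norms of the jumps, over all chains supported in $\mathcal B$ and bounded by $2M$, including a first jump from $f$ and a last jump to $f'$. Then $d$ satisfies the triangle inequality and $d(f,f')\le\|f-f'\|$.

A {\it path} is a piecewise $C^1$ map $t\in[0,t_*]\mapsto f(t)\in C_c^\infty(\mathcal B)$ with $0\le f\le2M$. Its {\it defect} $\Def(f)$ is the $L^1_{t,z}$ norm of the left side of \eqref{vp} plus the $L^1$ norms of its jumps. Solving \eqref{vp} over short time steps and jumping back to the path after each of them, we get
\begin{equation}\label{path}
d(f(0),f(t_*))\le\Def(f).
\end{equation}

Let $P$ be regular and $u\in C_c^\infty(\cU_P)$. We measure the density that $u$ carries in the future or in the past by
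$$q_\pm(u)=\int_{\pm t>0}\sup_x\big(|\varkappa|+|\na_{t,x}\varkappa|\big)\,dt,\qquad\varkappa=\rho_{U_tu}/\rho_P .$$
Suppose that $0\le f=P+u\le M$ and $q_+(u)\le\frac12$. Then $|\varkappa|\le q_+(u)$ for $t\ge0$, and $U_tf/(1+\varkappa)$ has density exactly $\rho_P$. Its defect comes only from the factor $1/(1+\varkappa)$. We call this operation {\it normalizing the density}. It gives, for all $T>0$,
\begin{equation}\label{wait}
d(f,U_Tf)\le Cq_+(u),\qquad\text{and likewise}\qquad d(U_{-T}f,f)\le Cq_-(u).
\end{equation}

\begin{lemma}\label{quiet}
Let $S$ be outgoing on a compact subset of $\cU_P$. Let $a$ be supported there, and bounded in $C^\infty$ as $K\to\infty$. Then $ae^{iKS}$ can be changed by $O(K^{-\infty})$ in $C_c^\infty(\cU_P)$ into a function $u$ with $\bar u=0$ and $q_+(u)=O(K^{-\infty})$. This is uniform under small changes of $S$ and $P$. The same holds for incoming phases, with $q_-$.
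\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\pa_\theta S$ stays in a small ball $B$, and that \eqref{G} holds on the relevant tori for all $k$ in the closure of the doubled ball $B'$. Let $u$ be the sum of the Fourier modes $u_k(I)e^{ik\cdot\theta}$ of $ae^{iKS}$ with $k\in KB'$. The other modes add up to $O(K^{-\infty})$.

On the support of $U_ta$ we have $|\na_vU_tS|\ge c\langle t\rangle$, and the derivatives of order $n$ of $U_tS$ and $U_ta$ are $O(\langle t\rangle^n)$. Each integration by parts in $v$ thus gains $1/K$, which settles $0\le t\le K$. For $t\ge K$ we treat the $O(K^2)$ modes of $u$ one by one. Their derivatives of order $n$ are $O(K^n)$, and $|\na_v(tk\cdot\Omega)|\ge cKt$. Each integration by parts now gains $1/t$.
\end{proof}

\subsection{Small kicks}

A potential depends on $x$ only. Nevertheless, the ponderomotive effect of fast waves imitates any small Hamiltonian. We denote by $H_\chi$ the Hamiltonian vector field of $\chi$.

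\begin{lemma}\label{kick}
Let $\mathcal K\subset\cU_P$ be compact and invariant. The functions $\chi$ with the following property are dense, for the $C^1$ norm on $\mathcal K$, in the smooth functions. There are potentials $\psi_T(t,x)$, supported in a fixed compact subset of $(0,1)\times\{\rho_P>0\}$ and tending to $0$ in $C^{20}$ as $T\to\infty$, such that the flow $\Psi_t$ of $\phi_P+\psi_T$ satisfies
$$\Psi_1=\Phi_1\circ\big(\mathrm{id}+T^{-1}H_\chi+o(T^{-1})\big)\quad\text{on }\mathcal K.$$
\end{lemma}

\begin{proof}
Let $u,b_l\in C_c^\infty((0,1)\times\{\rho_P>0\})$, and let $\kappa_l\in\RR^3$ satisfy $|\kappa_l\cdot v|\le\frac12$ on $\mathcal B$. Take the finite sum
$$\psi_T=T^{-1}u+T^{-1/2}\sum_lb_l\cos\big(\lambda_l(t-\kappa_l\cdot x)\big),\qquad\lambda_l=4^lT^{1/100}.$$
The flow $\Phi_{-t}\Psi_t$ has the Hamiltonian $h(t)=\psi_T(t,X_t)$. By nonstationary phase, $\int_0^1h\,dt=T^{-1}\int u(t,X_t)\,dt+O(T^{-\infty})$. Up to $o(1/T)$, the second order term of the flow is the Hamiltonian field of $\pm\frac12\int_0^1\{h(t),\int_0^th\}\,dt$, and the higher terms are negligible.

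Let $\Theta_l=t-\kappa_l\cdot X_t$. We expand $\int_0^th$ by integrations by parts. Its leading term is $T^{-1/2}\sum b_l\sin(\lambda_l\Theta_l)/(\lambda_l\dot\Theta_l)$. All the oscillating terms in the bracket are nonstationary in $t$. Since $\{\Theta_l,b_l\}=0$ and $\{\Theta_l,\dot\Theta_l\}=|\kappa_l|^2$, we obtain the property with
$$\chi=\int_0^1\Big(u(t,X_t)+c_0\sum_l\frac{|\kappa_l|^2\,b_l(t,X_t)^2}{(1-\kappa_l\cdot V_t)^2}\Big)dt,$$
where $c_0\ne0$ is a numerical constant.

These functions form a convex cone. If it is not dense, the Hahn-Banach theorem gives a distribution $g\ne0$ supported in $\mathcal K$ such that $g_t=U_tg$ satisfies, for $0<t<1$,
$$\int g_t\,dv=0,\qquad\int g_t\,(1-\kappa\cdot v)^{-2}dv\ge0\quad\text{for all small }\kappa.$$
Suppose that the velocity moments of $g_t$ of order less than $n$ vanish on $(0,1)$. Letting $\kappa\to0$ along rays gives $\int g_t(\kappa\cdot v)^ndv\ge0$. The integral in $x$ of this distribution equals $\frac d{dt}\langle g_t,(\kappa\cdot x)(\kappa\cdot v)^{n-1}\rangle=0$. So the moments of order $n$ vanish too. By induction $g=0$, a contradiction.
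\end{proof}

\subsection{The rearrangement principle}

We denote by $\law f$ the family of the distributions of the values of $f$ on the tori.

\begin{proposition}[Rearrangements on tori are free]\label{free}
Let $P$ be generic. Let $f_1,f_2$ be measurable with values in $[0,M]$, vanishing outside $\cU_P$, with $\bar f_1=P$ and $\law f_1=\law f_2$. Then
$$d(U_Tf_1,\,U_{1-T}f_2)\to0\quad\text{as }T\to\infty.$$
\end{proposition}

\begin{proof}
{\em Step 1. Two scale states.}
We use one chart of the sphere, of full measure. We shift the angles by a linear function of $(e,x\wedge v)$ so that, for all $k\in\ZZ^2\setminus\{0\}$,
\begin{equation}\label{origin}
\na_v\,U_t(k\cdot\theta)\ne0\quad\text{for all $t$, along almost every trajectory.}
\end{equation}
Almost every shift has this property. Indeed, $\na_v(e,x\wedge v)$ has rank $3$ except at the turning times, where it has rank $2$. The bad shifts for a given trajectory thus form a null set, and Fubini's theorem applies.

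Consider functions $G(I,\vartheta,p)$, $(\vartheta,p)\in\TT^2\times\TT^2$, with values in $[0,M]$ and with mean $P(I)$. For continuous $G$ and an integer $N$, set
$$G^{N,T}=G(I,N\theta,T\Omega),\qquad\mathbf d(G,G')=\limsup_{N\to\infty}\,\limsup_{T\to\infty}\,d(G^{N,T},G'^{N,T}).$$
By (a), $T\Omega$ becomes equidistributed, so $\|G^{N,T}-G'^{N,T}\|\to\|G-G'\|_{L^1}$. Hence $\mathbf d$ extends by continuity to measurable $G$.

We may therefore work with finite sums
$$G=P+\sum_{(k,q)\ne0}a_{kq}(I)e^{i(k\cdot\vartheta+q\cdot p)},\qquad 0<G<M\ \text{ on }\cU_P,$$
with smooth coefficients. Call $\tau_*\in[0,1]$ an {\it echo time} if $q=\tau_*k$ for one of the modes. By (a), we may also assume that the coefficients are supported in a compact set on which $\det(\pa\Omega/\pa\JJ)\ne0$, and on which \eqref{G} holds for all the nonzero vectors $k$, $q$ and $q-\tau_*k$. Such sums are dense: take Fej\'er means, multiply $G-P$ by a cutoff in $I$ which is slightly less than $1$, and mollify.

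\step{Step 2. A kick.}
Let $A(I,\vartheta)$ be smooth with values in $\TT^2$, and let $G'=G(I,\vartheta,p-A)$. We claim that $\limsup_Td(G^{N,T},U_1G'^{N,T})$ tends to $0$ as $N\to\infty$, and that it vanishes for every $N$ if no mode of $G$ has $q=0$.

The map $\mathrm{id}+T^{-1}H_\chi+o(1/T)$ changes $I$ and $N\theta$ by $o(1)$, and $T\Omega$ by $-(\pa\Omega/\pa\JJ)\pa_\theta\chi+o(1)$. We can make the last quantity as close as we wish to $A(I,N\theta)$, in measure. For this, take $\chi$ linear in $\theta$ on each of many small boxes, cut it off near their edges, and approximate it by Lemma \ref{kick}. With $\psi_T$ and $\Psi_t$ from that lemma, follow the path
$$\frac{\rho_P+\Delta\psi_T}{\rho_f}\,f,\qquad f(t)=P+\big(\chi_0\,(G^{N,T}-P)\big)\circ\Psi_t^{-1},\quad0\le t\le1.$$
Here $0\le\chi_0\le1$ is a fixed cutoff. It equals $1$ outside a set of small measure and, by \eqref{origin}, can be chosen so that $\na_vU_t(k\cdot\theta)\ne0$ along its support for $0\le t\le1$ and for the $k\neq0$ which occur.

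The potential of this path is exactly $\phi_P+\psi_T$. Its defect comes from $\na\psi_T\cdot\na_vP$ and from the prefactor. By nonstationary phase, the modes with $q\ne0$ contribute $o(1)$ to $\rho_f$ in $C^1_{t,x}$, and those with $q=0$ contribute $O(N^{-\infty})+o(1)$. Inserting and removing $\chi_0$ is as cheap as we wish. This proves the claim.

\step{Step 3. A shear.}
We have $U_{T/N}G^{N,T}=G''^{N,T}$ with $G''=G(I,\vartheta-p,p)$. We claim that $\limsup_Td(U_1G^{N,T},G''^{N,T})\to0$ as $N\to\infty$. We follow $f=U_tG^{N,T}$. With $\tau=Nt/T$, its modes have the phases
$$Nk\cdot\theta+T\beta\cdot\Omega,\qquad\beta=q-\tau k .$$

Let $t_*=\tau_*T/N$, where $\tau_*$ is an echo time. For $|t-t_*|\le\sqrt T$ we normalize the density. The modes with $q\ne\tau_*k$ have density $O(T^{-\infty})$. The others have the phase $NU_{t-t_*}(k\cdot\theta)$, so their density is $O((N|t-t_*|)^{-\infty})$ when $|t-t_*|$ exceeds a fixed $R$. For $|t-t_*|\le R$ we multiply $f-P$ by a transported cutoff as in Step 2, and their density is then $O(N^{-\infty})$. The cost of these intervals is therefore negligible.

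At all other times we leave $f$ unchanged. As $|\na_vf|\le CT$, the defect is at most
\begin{equation}\label{sweep}
\frac{CT^2}N\int\|\na\phi_{f-P}\|_{L^2}\,d\tau.
\end{equation}
The modes with $k$ and $q$ linearly dependent contribute $O(T^{-\infty})$. For each of the other modes we show that the potential $\phi_{kq}$ satisfies
\begin{equation}\label{T4}
\limsup_{T\to\infty}\ T^4\int_0^1\|\na\phi_{kq}\|^2_{L^2}\,d\tau\le C,\quad\text{with $C$ independent of }N.
\end{equation}
Then \eqref{sweep} is $O(1/N)$, and the claim follows.

To prove \eqref{T4} we localize in $(\tau,z)$ and view $\Omega$ as a function of $(r,w^2,\ell)$. Only the neighborhoods of points with $\na_v(\beta\cdot\Omega)=0$ matter. At such a point $w=0$ and $\pa_\ell(\beta\cdot\Omega)=0$, while $(r,\ell)\mapsto\Omega$ and $(w^2,\ell)\mapsto\Omega$ are local diffeomorphisms. It follows that
$$\pa_r(\beta\cdot\Omega)\ne0,\qquad\pa_\ell(k\cdot\Omega)\ne0,\qquad\pa_{w^2}(q\cdot\Omega)\ne0\ \text{ at fixed }(r,k\cdot\Omega).$$
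By the first property, the density has the form $T^{-1}\dv_x(\rho_1x/r)+O(T^{-3})$, where $\rho_1$ is an integral in $v$ with the same phase. By the second, we may use $\omega=k\cdot\Omega$ instead of $\ell$ as a variable of integration. By the third, stationary phase in $w$ gives
$$\rho_1=T^{-1/2}\int b(\tau,x,\omega)\,e^{-iT\tau\omega}d\omega,\qquad|b|+|\pa_\tau b|\le C+o(1).$$
The factor $e^{iNk\cdot\theta}$ has modulus one and affects only the $o(1)$. Plancherel's theorem gives $\int|\rho_1|^2d\tau\le(C+o(1))T^{-2}$, and \eqref{T4} follows.

\step{Step 4. The maps generated by kicks and shears.}
Let
$$\mathsf S(\vartheta,p)=(\vartheta+p,p),\qquad\mathsf K_A(\vartheta,p)=(\vartheta,p+A(I,\vartheta)).$$
Steps 2 and 3 give $\mathbf d(G,G\circ(\mathsf S\mathsf K_A)^{-1})=0$, and by approximation this holds for all measurable $G$ and $A$. So any word in these maps, followed by $\mathsf S$, costs nothing.

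The word $\mathsf R=\mathsf K_{-\vartheta}\mathsf S\mathsf K_{-\vartheta}$ is the map $(\vartheta,p)\mapsto(p,-\vartheta)$. Hence $\mathsf R^4=\mathrm{id}$, and $\mathsf R^3\mathsf K_A\mathsf R$ is the map $(\vartheta,p)\mapsto(\vartheta-A(I,p),p)$. We now argue as for Feistel networks \cite{EG}. Cut $\TT^2$ into an even number of equal squares, so that $\TT^2\times\TT^2$ becomes an array of cells. Our words can translate one row of this array, or one column. The commutator of two such moves is a $3$-cycle. These $3$-cycles connect all the cells, so they generate the alternating group. This group contains $(\vartheta,p)\mapsto(\vartheta,\pi(p))$ for every permutation $\pi$ of the squares. Padding words with $\mathsf R^4$, we may let $\pi$ depend measurably on $I$.

Two equimeasurable functions of $p$ are related by such a permutation up to a small error in $L^1$, and $\mathsf S$ does not change functions of $(I,p)$. Therefore
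\begin{equation}\label{store}
\mathbf d\big(f_1(I,-p),\,f_2(I,p)\big)=0.
\end{equation}
The corresponding two scale states are invariant under $U_t$ and do not depend on $N$.

\step{Step 5. Conclusion.}
We have $U_Tf_1=f_1(I,\theta-T\Omega)$. Step 2 with $N=1$ and $A=-\vartheta$ takes this state to $f_1(I,-T\Omega)$. Then \eqref{store} leads to $f_2(I,T\Omega)$, and the same kick leads to $U_1[f_2(I,\theta+T\Omega)]=U_{1-T}f_2$. Neither kick starts from a state with a mode $q=0$. Strictly speaking, these operations are applied to smooth approximations of $f_1$ and $f_2$, which adds an arbitrarily small cost.
\end{proof}

\subsection{The reserve}

Fix a regular state $P_0$ as a starting point, and let $P$ be generic. Let $\nu=(\nu_I)$ be a family of probability measures on $[0,M]$ with means $P(I)$. Define
$$\cV(P,\nu)=\inf_{\law f=\nu}\ \limsup_{T\to\infty}\ d(P_0,U_Tf).$$
Let $\mathcal W(\nu,\nu')$ be the integral of the Wasserstein distance $W_1(\nu_I,\nu'_I)$. By monotone coupling on each torus, any $f$ lies at distance $\mathcal W(\nu,\law f)$ from a function with law $\nu$. Hence \eqref{wait} and Proposition \ref{free} give, when $q_\mp\le\frac12$,
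\begin{equation}\label{inout}
\begin{aligned}
d(P_0,f)&\le\cV(P,\nu)+\mathcal W(\nu,\law f)+Cq_-(f-P),\\
\cV(P,\nu)&\le d(P_0,f)+\mathcal W(\nu,\law f)+Cq_+(f-P).
\end{aligned}
\end{equation}

We measure the reserve by the concave function $\dev\nu_I=\min_a\int|s-a|\,\nu_I(ds)$. For a smooth function $D(\JJ)$ with $0\le2D\le\min(P,M-P)$, set
$$\cV(P,D)=\inf\{\cV(P,\nu):\ \dev\nu\ge D\}.$$
This is the cost of reaching $P$ with a reserve $D$. A missing reserve can be bought:
\begin{equation}\label{buy}
\cV(P,D)\le\cV(P,\nu)+4\int(D-\dev\nu)_+ .
\end{equation}
Indeed, where $\dev\nu<D$, replace the fraction $1-\dev\nu/D$ of $\nu_I$ by the measure $\frac12(\delta_{P-2D}+\delta_{P+2D})$, whose distance to $\nu_I$ is at most $4D$.

\begin{lemma}[Transport of the reserve]\label{transfer}
Let $P,P'$ be generic. Let $f$ be a path on $[0,t_*]$ with values in $[0,M]$, and let $\Psi$ be the flow of $\phi_f$ from $0$ to $t_*$. Assume that
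\begin{itemize}
\item $f(0)=P+DA_0$ with $A_0\in C_c^\infty(\cU_P)$, $|A_0|\le1$ and $\bar A_0=0$;
\item $f(t_*)=P'+u$ with $u\in C_c^\infty(\cU_{P'})$, $\bar u=0$, and $0<f(t_*)<M$ on $\cU_{P'}$;
\item $q:=q_-(DA_0)+q_+(u)\le\frac14$.
\end{itemize}
Let $A=A_0\circ\Psi^{-1}$ and $B=(D+PA_0)\circ\Psi^{-1}$. Then, with averages on the tori of $P'$,
$$\cV(P',D')\le\cV(P,D)+C\big(\Def(f)+q\big)+4\int\big(D'(1+|\bar A|)-\bar B+P'\bar A\big)_+ .$$
\end{lemma}

\begin{proof}
{\em Step 1. Labels.}
Let $\dev\nu\ge D$. The upper and lower halves of $\nu_I$ have the means $P\pm\dev\nu$. Mixing them, we write $\nu=\frac12(\nu^++\nu^-)$ where $\nu^\pm$ has mean $P\pm D$. Choose $G_0(z,\vartheta)$ and $\iota(z,\vartheta)\in\{\pm1\}$, $\vartheta\in\TT$, so that $\iota=\pm1$ with probability $\frac12(1\pm A_0(z))$, and $G_0$ has the conditional law $\nu_I^\pm$. Denoting means in $\vartheta$ by $\langle\cdot\rangle$, we have
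$$\langle G_0\rangle=f(0),\qquad\langle\iota\rangle=A_0,\qquad\langle\iota G_0\rangle=D+PA_0 .$$
The law of $G_0$ in $(\theta,\vartheta)$ is $\nu$.

We approximate the path by a chain as in \eqref{path}. This changes $A$, $B$ and the cost arbitrarily little, and we keep the same notation. Transport $G_0$ and $\iota$ along the chain. At a jump from $f$ to $f'$, multiply $G$ by $f'/f$ where $f'<f$, and multiply $M-G$ by $(M-f')/(M-f)$ where $f'>f$. This keeps $G$ in $[0,M]$, gives it the mean $f'$, and changes it by $\|f'-f\|$ in $L^1$. The final function $G_1$ has the mean $f(t_*)$ and lies within $\Def(f)$ of $G_0\circ\Psi^{-1}$. Let $\nu'$ be its law on the tori of $P'$.

\step{Step 2. Replacing the label by a fast phase.}
Transport the phase $\Sigma=\xi\cdot z$, $\xi\in\RR^6$, backward by the flow of $P$, and forward along the chain and then by the flow of $P'$. Along one trajectory, $\xi\mapsto\na_v\Sigma$ is a linear map onto $\RR^3$ which is locally Lipschitz in time. The union of its kernels is a null set. For almost every trajectory, \eqref{G} excludes only finitely many hyperplanes. By Fubini we can fix $\xi$ such that, almost everywhere, $\na_v\Sigma$ never vanishes along the chain, $\Sigma$ is incoming at the start, and $\Sigma$ is outgoing at the end. These conditions hold on open sets.

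On each piece $f_m$ of the chain, and at its two ends, we approximate $G$ in $L^1$ by $f_m+\sum_{l\ne0}a_le^{il\vartheta}$. As in Step 1 of Proposition \ref{free}, we may take the sum finite, with smooth transported coefficients supported in those open sets, and with values in $(0,M)$ wherever $0<f_m<M$. Now put $\vartheta=N\Sigma$ and let $N\to\infty$. The oscillating terms have density $O(N^{-\infty})$ and gradient $O(N)$, so the defect on each piece tends to $0$. The norms of the jumps converge to their means in $\vartheta$. At the two ends $\pa_\theta\Sigma\ne0$, so the laws on the tori converge as well, and Lemma \ref{quiet} applies to the oscillating terms. By \eqref{inout},
$$\cV(P',\nu')\le\cV(P,\nu)+\Def(f)+Cq .$$

\step{Step 3. The new reserve.}
Let $a$ be a median of $\nu'_I$, so that $|a-P'|\le\dev\nu'$. Since $|G_1-a|\ge\iota(G_1-a)$, we have, up to an error of $L^1$ norm $\Def(f)$,
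$$\dev\nu'\ge\bar B-a\bar A\ge\bar B-P'\bar A-|\bar A|\dev\nu'.$$
We use this where $\dev\nu'<D'$, and conclude by \eqref{buy}.
\end{proof}

For the path made of one jump from $P$ to $P'$, the lemma gives
\begin{equation}\label{lip}
|\cV(P',D')-\cV(P,D)|\le C\|P'-P\|+4\|D'-D\|.
\end{equation}
By Lemma \ref{generic}, $\cV$ thus extends by continuity to all regular states, and $\cV(P_0,0)=0$.

\section{Extraction of the free energy}

\subsection{Resonant fluxes}

For $\omega\in\mathbb S^2$ we write $\omega_r=\omega\cdot x/r$ and
$$R_\omega a(x,v)=\int a(x,v')\,\delta(\omega\cdot v'-\omega\cdot v)\,dv'.$$

\begin{lemma}\label{flux}
Let $P_*$ be regular, and let $\JJ_*\in\cO$ satisfy $J_*>0$ and $\pa_\pm\Omega\ne0$. There are a neighborhood $\cO_*$ of $\JJ_*$ and an open box $\Pi\subset\RR^3$ such that
$$\cN=\{(z,\omega):\ \JJ\in\overline{\cO_*},\ (r,\omega_r,\omega\cdot v)\in\overline\Pi\}$$
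has the following properties.
\begin{itemize}
\item[(i)] All pairs in $\cN$ are simple.
\item[(ii)] There is $\tau_0$ such that, if $(z,\omega)$ and $(\Phi_tz,\omega')$ belong to $\cN$ and $|t|\ge\tau_0$, then the vector $y(t)$ of $(z,\omega)$ is not parallel to $\omega'$. This persists under small changes of the potential.
\item[(iii)] Let $j\in C_c^\infty(\cO_*;\RR^2)$ with $\int j\cdot\Omega=0$. There is a smooth $O(3)$ invariant function $b_\omega(z)$, supported in the interior of $\cN$, such that
$$R_\omega b_\omega=0,\qquad j=\overline{\cJ\cdot\na_v\JJ},\quad\text{where }\cJ=\int_{\mathbb S^2}\omega\,b_\omega\,d\omega .$$
\end{itemize}
\end{lemma}

\begin{proof}
For a vector $\xi$ with radial component $\xi_r$ and with $\xi\cdot v=c$, we have
$$\xi\cdot\na_v(e,\ell)=\big(c,\ 2r^2(c-\xi_rw)\big).$$
Choose $(r,\xi_r,c)$ with $\xi_rc\ne0$ such that Lemma \ref{simple} applies at $\JJ_*$ for both signs of $w$. Take the tangential part of $\xi$ large. The plane $\xi\cdot v=c$ then cuts transversally the two circles of velocities with actions $\JJ_*$, and at the intersection points $\xi$ is not in the orbital plane. Normalize $\xi$, and take $\cO_*$ and $\Pi$ small around these values. This gives (i). By \eqref{jac}, the direction of $y(t)$ approaches the orbital plane, which gives (ii).

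By transversality, $(r,\omega_r,c,e,\ell)$ and the sign $\pm$ of $w$ are smooth coordinates on $\cN/O(3)$. In these coordinates $dz\,d\omega$ has a smooth positive density $m_\pm$. The condition $R_\omega b_\omega=0$ reads $\sum_\pm\int b\,m_\pm\,de\,d\ell=0$. The flux produced by $b$, written as a density in the variables $(e,\ell)$, is
$$\sum_\pm\int b\,m_\pm\,\big(c,\ 2r^2(c\mp\omega_r|w|)\big)\,dr\,d\omega_r\,dc .$$
Let $(j_1,j_2)$ be the prescribed flux in the same form. The hypothesis is $\int j_1\,de\,d\ell=0$. Take $b\,m_\pm=\chi(r,\omega_r,c)\,(\beta_1\pm\beta_2)(e,\ell)$, with a bump function $\chi\ge0$ on $\Pi$. Since $c\ne0$, the first component determines $\beta_1$ as a constant multiple of $j_1$. Since $\omega_rw\ne0$, the second one determines $\beta_2$. The constraint holds because $\int\beta_1=0$.
\end{proof}

\begin{lemma}[Field of a simple wave]\label{field}
Let $a$ be bounded in $C^\infty_z$ and supported in a compact set on which $(z,\xi)$ is simple. Let $t_0>0$ be small. On bounded time intervals and up to $O(K^{-\infty})$, the force generated by $U_t(ae^{iK\xi\cdot x})$ is
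\begin{equation}\label{force}
\frac1K\int\tilde a(t,x,v')\,e^{iK\xi\cdot X_{-t}(x,v')}dv',\qquad\tilde a=\frac{i\xi}{|\xi|^2}\,a+O(|t|+K^{-1}),
\end{equation}
where $\tilde a$ is supported in $|t|\le t_0$ and in the support of $U_ta$. This force is $K^{-1}e^{iK\xi\cdot x}$ times a function which is $O(\langle Kt\rangle^{-\infty})$, together with its $x$ derivatives.
\end{lemma}

\begin{proof}
For $|t|\ge t_0/2$ the phase is nonstationary in $v'$. For small $t$ it equals $\xi\cdot x-t\,\xi\cdot(v'+O(t))$. Its $x$ gradient is close to $\xi$, so the Poisson equation is solved to all orders in $1/K$ by the usual elliptic expansion. This gives \eqref{force}. The last assertion follows by integrations by parts in $v'$.
\end{proof}

\subsection{One cycle}

\begin{proposition}\label{cycle}
Let $P_*$ be generic with profile $\FF_*$, and let $j$ be as in Lemma \ref{flux}. Let $D_*$ equal a constant $D_0>0$ on $\cO_*$, and let $\varpi\in C_c^\infty(\cO_*)$ satisfy $\varpi\ge|\dv j|$. For small $\delta>0$, let $P,P'$ be generic states and $D,D'$ admissible reserves such that, in $C^\infty$,
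\begin{align*}
\FF&=\FF_*+O(\delta),&\FF'&=\FF-\delta\dv j+O(\delta^2),\\
D&=D_*+O(\delta),&D'&=D-\delta\,\big(D_0^{-1}j\cdot\na\FF_*+\varpi\big).
\end{align*}
Then $\cV(P',D')\le\cV(P,D)+o(\delta)$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. We construct a path for which the error terms in Lemma \ref{transfer} are $O(\eps\delta)$, with a constant independent of $\eps$. We choose, in this order, times $t_1,\dots,t_n$, a finite set of directions, frequencies $\lambda_m$, and an amplitude $\gamma$. These choices are made for $P_*$. They are subject to open conditions, so they remain valid for $P$ and $P'$. Finally we define the large parameter $K$ by
$$\delta=n\gamma^2K^{-2}.$$

\step{Step 1. The slow response.}
Let $\mathcal C=-\dv_v\cJ$, so that $\overline{\mathcal C}=-\dv j$. Let $\dot P$ be given by \eqref{Pdot} at $P_*$, with $h=-\dv j$. It is a stationary solution of the linearized equation
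\begin{equation}\label{lin}
(\pa_t+\cT)u=\na\phi_u\cdot\na_vP_*,
\end{equation}
and $\mathcal C-\dot P\in\mathfrak H$. On $\mathfrak H$, equation \eqref{lin} reads $\pa_tu+\cT(1-\cA)u=0$. By Lemma \ref{antonov}, its flow is unitary for the equivalent product $\langle(1-\cA)\cdot,\cdot\rangle$ and has no nonzero stationary vector. Its point spectrum is countable, so we can choose $t_1\ge\tau_0$ such that the time $t_1$ map has no nonzero fixed vector.

Let $t_m=mt_1$ and $t_*=t_{n+1}$. Consider the solution of \eqref{lin} which starts from $0$ and jumps by $\mathcal C/n$ at each of the times $t_1,\dots,t_n$. By the mean ergodic theorem, we can fix $n$ so that it lies within $\eps$ of $\dot P$ in $L^1$ at time $t_*$.

Next we replace $\cJ$ by a Riemann sum $\cJ'=\sum_\omega\mu_\omega\,\omega\,b_\omega$, with $\mu_\omega>0$ and pairwise nonparallel directions. We also replace $P_*$ by $P$, and we multiply the right side of \eqref{lin} by a cutoff $\chi\in C_c^\infty(\cU_{P_*})$. Let $u$ be the resulting solution. It is smooth in $z$ and supported in a compact subset of $\cU_P$. By continuous dependence in $L^2$ on $[0,t_*]$, we may arrange that
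\begin{equation}\label{slow}
\|\cJ'-\cJ\|_{C^1}+\|u(t_*)-\dot P\|+\int_0^{t_*}\|(1-\chi)\na\phi_u\cdot\na_vP\|\,dt\le2\eps .
\end{equation}

\step{Step 2. The waves.}
Choose a real smooth $b'_\omega$, supported in the interior of $\cN$, with $R_\omega b'_\omega=1/\pi$ on the support of $b_\omega$. Then $a_\omega=b'_\omega+ib_\omega$ satisfies
\begin{equation}\label{res}
\pi\,\mathrm{Re}\,(i\,a_\omega^*\,R_\omega a_\omega)=b_\omega,
\end{equation}
where the star denotes complex conjugation. Set
$$g(t)=\gamma\sum_{m,\omega}\lambda_m\sqrt{\mu_\omega}\ U_{t-t_m}\mathrm{Re}\big(a_\omega e^{iK\lambda_m\omega\cdot x}\big).$$
At time $0$, the wave $(m,\omega)$ has the phase $S_{m\omega}=\lambda_m\,\omega\cdot X_{t_m}$.

We take $\lambda_m=\Lambda^m$, with $\Lambda$ so large that the following holds.
\begin{itemize}
\item[($\star$)] Let $m\ne m'$, and let $(\Phi_{t_m}z,\omega)$ and $(\Phi_{t_{m'}}z,\omega')$ belong to $\cN$. Then $S_{m\omega}\pm S_{m'\omega'}$ satisfies \eqref{G} at $z$, and its vector $y$ never vanishes.
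\end{itemize}
To see that this is possible, let $m>m'$. For large $\Lambda$ the first phase dominates. Hence \eqref{G} holds, and $y$ can vanish only when $|t-t_m|=O(1/\Lambda)$. At such times the first phase contributes a vector which is zero or almost parallel to $\omega$. By Lemma \ref{flux} (ii), the second one contributes a nonzero vector whose direction stays away from $\pm\omega$.

\step{Step 3. The first iterate.}
Let $E_g$ be the force of $g$, in the form \eqref{force}, and let $E^0=E_g-\delta\na\phi_u$. We have to transport three functions of the form $Z_0=\alpha(\JJ)+\beta(\JJ)g$, namely those with
\begin{equation}\label{three}
(\alpha,\beta)=(P,1),\qquad(0,1/D),\qquad(D,P/D).
\end{equation}
Define $Z_1$ by
$$(\pa_t+\cT)Z_1=-E^0\cdot\na_vZ_0,\qquad Z_1(0)=0.$$
In the first case we insert the cutoff $\chi$ in the term $\na\phi_u\cdot\na_vP$.

By Lemma \ref{field}, the force of the wave $(m,\omega)$, evaluated along trajectories, is $e^{\pm iKS_{m\omega}}$ times an amplitude of size $\gamma K^{-1}\langle K(t-t_m)\rangle^{-\infty}$ in $C^\infty_z$. The $v$ gradient of this wave has an amplitude of size $\gamma\langle K(t-t_m)\rangle$. Hence $Z_1$ is a finite sum of terms $U_t(b\,e^{iKS})$ of the following four types. The sizes are those of $b(t,\cdot)$ in $C^\infty_z$.
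\begin{enumerate}
\item {\it A wave $(m,\omega)$ acts on a wave $(m',\omega')$ with $m'\ne m$.} The size is $\gamma^2K^{-1}$, and $S=\pm S_{m\omega}\pm S_{m'\omega'}$.
\item {\it The slow force acts on a wave.} The size is $\gamma^3K^{-1}$. The phase and the support are those of the wave.
\item {\it A wave acts on $\alpha$, or on a wave with the same $m$, and the phases do not cancel.} The size is $\gamma K^{-2}$, and $S=\xi\cdot X_{t_m}$ with $\xi\ne0$.
\item {\it The phase is zero.} Either the slow force acts on $\alpha$, or a wave acts on itself.
\end{enumerate}

The terms of type (1) have density $O(K^{-\infty})$. Indeed, they are negligible before $t_m-K^{-1/2}$. For $|t-t_m|\le K^{-1/2}$ the phase is nonstationary in $v$, because the wave $(m',\omega')$ is simple. After that, $b$ is negligible unless $(\Phi_{t_m}z,\omega)\in\cN$, and ($\star$) applies. To justify the last point, recall that $\JJ\in\cO_*$ on the support of $b$. If $(r,\omega_r)$ is outside the box at time $t_m$, the trajectory misses the support of \eqref{force}. If $\omega\cdot v$ is outside the box, the phase in \eqref{force} has the time derivative $\xi\cdot(v-v')+O(t_0)\ne0$ along the trajectory, and we integrate by parts in time.

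We multiply each amplitude of type (3) by a time independent cutoff, supported in $\cU_P$ and in the set where $(\Phi_{t_m}z,\xi)$ is simple. By Lemma \ref{simple}, we may take it equal to $1$ outside a subset of $\cU_P$ of measure $\gamma^2$. This creates an error $C\gamma^3K^{-2}$ in $L^1_{t,z}$. We keep the notation $Z_1$.

For type (4), formula \eqref{force} shows that the nonoscillating part of the product of a wave and its own force is
$$\frac{\gamma^2\mu_\omega\lambda_m}{2K}\,\omega\,\mathrm{Re}\Big(i\,a^*_\omega(x,v)\int a_\omega(x,v')\,e^{iK\lambda_m(t-t_m)\omega\cdot(v-v')}dv'\Big),$$
up to $O(\gamma^2K^{-2}\langle K(t-t_m)\rangle^{-\infty})$ in $C^\infty_z$. By \eqref{res}, its time integral is $\gamma^2K^{-2}\mu_\omega\,\omega\,b_\omega$. So the self-interactions add $-(\delta/n)\dv_v(\beta\cJ')$ to $Z_1$ at each time $t_m$, over a duration of order $1/K$. In the case $(\alpha,\beta)=(P,1)$, the terms of type (4) therefore add up, in $L^\infty$, to
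\begin{equation}\label{four}
\delta u(t)+\gamma^2K^{-2}\,O\Big(K^{-1}+\sum_m\langle K(t-t_m)\rangle^{-2}\Big).
\end{equation}

\step{Step 4. The defect.}
Let $Z=Z_0+Z_1$, and let $f$ be $Z$ in the first case of \eqref{three}. For small $\gamma$ we have $|g|\le D/2$. The other terms are $O(1/K)$ and are supported in a fixed compact subset of $\cU_P$. So $f$ is a path, with $0<f<M$ on $\cU_P$.

Write the force of $f-P$ as $E^0+E'$. In $L^1_tL^\infty_x$, type (1) contributes $O(K^{-\infty})$ to $E'$. By Lemma \ref{field}, applied at each fixed time, types (2) and (3) contribute $C\gamma^3K^{-3}$ and $O(K^{-4})$. By \eqref{four}, type (4) contributes $C\gamma^2K^{-3}$. Thus, for large $K$ and with $C$ independent of $\gamma$,
\begin{align*}
\|E^0\|_{L^1_tL^\infty_x}&\le C\gamma K^{-2},&\|\na Z_1\|_{L^\infty}&\le C\gamma^2,\\
\|E'\|_{L^1_tL^\infty_x}&\le C\gamma^2K^{-3},&\|\na Z\|_{L^\infty}&\le C\gamma K .
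\end{align*}
Apart from the errors due to the cutoffs,
$$\big(\pa_t+v\cdot\na_x-\na\phi_f\cdot\na_v\big)Z=E^0\cdot\na_vZ_1+E'\cdot\na_vZ .$$
The $L^1_{t,z}$ norm of the left side is therefore at most $C\gamma^3K^{-2}+2\eps\delta$. We fix $\gamma$ so small that this is at most $3\eps\delta$. Then $\Def(f)\le3\eps\delta$, and in the other two cases $Z(t_*)$ lies within $3\eps\delta$ of $Z(0)\circ\Psi^{-1}$.

\step{Step 5. Conclusion.}
At time $t_*$ we replace the sum of $P$ and of the terms of type (4) by $P'$. By Lemma \ref{deform}, \eqref{slow} and \eqref{four}, this jump is $O(\eps\delta)$. All the remaining terms have outgoing phases, and those of $g(0)$ are incoming. After the negligible changes given by Lemma \ref{quiet}, the hypotheses of Lemma \ref{transfer} hold, with $A_0=g(0)/D$ and $q=O(K^{-\infty})$.

It remains to average $Z(t_*)$ on the tori of $P'$, in the last two cases of \eqref{three}. The oscillating terms give $O(K^{-\infty})$, since $\pa_\theta S\ne0$. By \eqref{dJ}, the average of $\alpha$ is the same function of the new actions, up to $O(\delta^2)$. The term $\na\phi_u\cdot\na_v\alpha=\pa_\theta\phi_u\cdot\na_\JJ\alpha$ has zero average. Hence, in $L^1$,
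$$\overline{Z(t_*)}=\alpha-\delta\dv(\beta j)+O(\eps\delta).$$
Up to $O(\eps\delta)$, this gives
$$\bar A=-\delta D_0^{-1}\dv j,\qquad\bar B-P'\bar A=D-\delta D_0^{-1}j\cdot\na\FF_*,$$
and so $D'(1+|\bar A|)-\bar B+P'\bar A=\delta(|\dv j|-\varpi)\le0$. Lemma \ref{transfer} concludes the proof.
\end{proof}

\subsection{Fluxes down the gradient are free}

Let $\zeta\ge0$ be a smooth function of $\JJ$ such that $\{\zeta>0\}$ is a disc $\mathbb D$, with closure in $\cO\cap\{J>0\}$. Let $0\le\upsilon\le1$ be a smooth cutoff which is supported in that open set and equals $1$ on $\mathbb D$.

\begin{proposition}\label{slope}
Let $P_*$ be generic. Let $\ba\in\RR^2$ satisfy $\ba\cdot\int\zeta\Omega=0$, and $\ba\cdot\na\FF_*<0$ on $\overline{\mathbb D}$. Let $P_\delta$ have the profile $\FF_*-\delta\dv(\zeta\ba)$. Then
$$\limsup_{D_0\to0}\ \limsup_{\delta\to0^+}\ \frac{\cV(P_\delta,D_0\upsilon)-\cV(P_*,D_0\upsilon)}\delta\le0 .$$
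\end{proposition}

\begin{proof}
Fix $\eps>0$. By (b), $\pa_\pm\Omega$ have finitely many zeros in $\overline{\mathbb D}$. Cutting $\zeta$ off near these points and near $\pa\mathbb D$ changes it arbitrarily little in $W^{1,1}$, because the dimension is two. We then turn $\ba$ slightly to restore the energy condition. This gives a flux $j=\zeta'\ba'$ such that $\{\zeta'>0\}$ is connected and
$$\|\dv(j-\zeta\ba)\|\le\eps,\qquad\int j\cdot\Omega=0,\qquad j\cdot\na\FF_*<0\ \text{ on }\{\zeta'>0\}.$$

Cover its support by finitely many sets $\cO_l\subset\mathbb D$ given by Lemma \ref{flux}, and split $j=\sum j_l$ by a partition of unity. The overlap graph of the sets $\cO_l\cap\{\zeta'>0\}$ is connected. Moving bump functions along a spanning tree, we may arrange that $\int j_l\cdot\Omega=0$ for each $l$, while $j_l$ still vanishes where $\zeta'=0$. Choose $\varpi_l\ge|\dv j_l|$ in $C_c^\infty(\cO_l)$ with $\sum_l\int_{\{\zeta'=0\}}\varpi_l\le\eps$.

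We apply Proposition \ref{cycle} to each $j_l$ in turn. By Lemma \ref{generic}, the intermediate states can be made generic by changes of size $O(\delta^2)$. We then restore the reserve by \eqref{buy}, and move to $P_\delta$ by \eqref{lip} and \eqref{Pdot}. The inner upper limit is thus at most
$$C\eps+O(D_0)+4\int\Big(\sum_l\varpi_l+D_0^{-1}j\cdot\na\FF_*\Big)_+ .$$
By dominated convergence, the upper limit of this expression as $D_0\to0$ is at most $(C+4)\eps$.
\end{proof}

\section{Proof of the stability criterion}

\begin{proof}[Proof of Theorem \ref{thm}]
{\em Step 1. Isotropic models.}
Take $\eps<\delta_0/2$ in Theorem \ref{thLMR}, and consider a bounded chain of small cost $\eta$. As long as $\dist(f,Q)\le\delta_0$, the potential $\phi_f$ is bounded, so a jump changes $\mathcal H$ by at most a constant times its cost. Rearrangement is a contraction in $L^1$, so $\|f^*-Q^*\|_{L^1}\le\eta$. For small $\eta$, Theorem \ref{thLMR} gives $\dist(f,Q)\le\eps$. This distance is continuous between jumps and changes by at most $\eta$ at a jump, so it never reaches $\delta_0$. Hence $Q$ is integrally stable.

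From now on $Q$ is anisotropic.

\step{Step 2. Approximation by regular states.}
Let $\tilde F_n$ be mollifications of $F$, and set
$$F_n=\chi_n(\ell)\,\big(\tilde F_n+\beta(e)/n\big).$$
Here $\beta$ is smooth, vanishes for $e\ge e_0/2$, and has $\beta'<0$ elsewhere. The cutoff $0\le\chi_n\le1$ is positive exactly for $\ell>1/n$, and equals $1$ for $\ell\ge2/n$. Let $\phi_n$ be the radial solution of
$$\Delta\phi_n=\int F_n(\tfrac12|v|^2+\phi_n,\ell)\,dv,\qquad\phi_n(0)=\phi_Q(0).$$
As $\phi_n$ is nondecreasing, the right side is locally bounded, uniformly in $n$. Any limit $\phi$ of $\phi_n$ solves the same problem with $F$ in place of $F_n$.

We claim that $\phi=\phi_Q$. The difference $\psi$ satisfies $|\psi(r)|\le\int_0^rr'V|\psi|\,dr'$, where $V$ is the mean of $\int|\pa_eF|\,dv$ over the potentials on the segment $[\phi_Q,\phi]$. These potentials are subharmonic, so \eqref{apse} gives
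$$\int_0^RrV\,dr\le CR\iint|\pa_eF|\,\ell^{-1/2}\,de\,d\ell<\infty,$$
where the integral is over a bounded set. Gronwall's lemma gives $\psi=0$.

It follows that $\phi_n(R)>e_0/2$ for some fixed $R$ and all large $n$. Hence the functions $Q_n=F_n(\frac12|v|^2+\phi_n,\ell)$ are regular steady states, with $Q_n\le M-1$ and $\|Q_n-Q\|_{\mathcal E}\to0$. Let $\FF_n$ be their profiles.

\step{Step 3. A curve of steady states.}
Since $Q$ is anisotropic, there is a noncircular orbit with $L>0$, $F>0$ and $\pa_\ell F\ne0$. There, the gradient $\pa_eF\,\Omega+(0,2L\pa_\ell F)$ of the profile of $Q$ is not parallel to $\Omega$. Fix a small disc $\mathbb D$ around this point, and a function $\zeta$ as in Proposition \ref{slope}.

If a regular state $P$ is close to $Q$ in $L^1$, then $\phi_P$ is close to $\phi_Q$ in $C^1_{loc}(0,\infty)$. By \eqref{henon} and \eqref{period}, its frequencies are then uniformly close to those of $Q$ on $\overline{\mathbb D}$. In particular $\FF_n$ converges in $C^1(\overline{\mathbb D})$. Let $\ba(P)$ be the unit vector orthogonal to $\int\zeta\Omega$, with the appropriate orientation. There are $\kappa,\sigma_0>0$ and $0<\eps_1<\|Q\|/2$ such that, for large $n$, for $|\sigma|\le2\sigma_0$ and for $\|P-Q\|\le2\eps_1$, the function
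$$\FF_{n,\sigma}=\FF_n-\dv(\zeta\sigma),\qquad\sigma\in\RR^2,$$
is a regular profile, and $\ba(P)\cdot\na\FF_{n,\sigma}\le-\kappa$ on $\overline{\mathbb D}$.

Given $\eta$, fix a large $n$ with $\|Q_n-Q\|_{\mathcal E}\le\eta/2$, and let $P_0=Q_n$. Let $P_\sigma$ be the state with profile $\FF_{n,\sigma}$, and solve
$$\frac{d\sigma}{d\tau}=\ba(P_\sigma),\qquad\sigma(0)=0.$$
By the two parts of Lemma \ref{deform}, this curve of regular states can be continued until $\|P_\sigma-Q\|=\eps_1$ or $\tau=\sigma_0$. Along it,
$$\frac d{d\tau}\int P_\sigma^2=2\int\zeta\,\ba\cdot\na\FF_{n,\sigma}\le-2\kappa\int\zeta .$$
In both cases its end point $P_1$ satisfies $\|P_1-Q\|\ge\eps_2$, with $\eps_2>0$ independent of $n$.

Both $P_1$ and $Q$ are even. If $P_1$ is within $\eps$ of $Q(\cdot-x_0,\cdot)$, then this translate is within $2\eps$ of $Q(\cdot+x_0,\cdot)$, which forces $x_0$ to be small when $\eps$ is small. Hence $P_1$ lies at $L^1$ distance at least $2\eps_0$ from all translates of $Q$, where $\eps_0>0$ depends only on $Q$.

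\step{Step 4. The curve costs nothing.}
Choose $\mathcal B$ to contain the supports of all states near the curve. Near a point of the curve, consider the states $P_{\sigma,\mu}$ with profiles $\FF_{n,\sigma}+\sum\mu_ih_i$. By Lemma \ref{generic} and Fubini, for almost every $\mu$ these are generic for almost every $\sigma$. Fix such a $\mu$.

By \eqref{lip}, the functions $\sigma\mapsto\cV(P_{\sigma,\mu},D_0\upsilon)$ are uniformly Lipschitz and converge uniformly to $\cV(P_{\sigma,\mu},0)$ as $D_0\to0$. Their gradients converge weakly. Proposition \ref{slope} and Fatou's lemma give
$$\ba(P_{\sigma,\mu})\cdot\na_\sigma\cV(P_{\sigma,\mu},0)\le0\quad\text{for almost every }\sigma.$$
So this Lipschitz function is nonincreasing along the flow of the smooth field $\ba(P_{\sigma,\mu})$. Letting $\mu\to0$, we find that $\cV(\cdot,0)$ is nonincreasing along our curve. Since $\cV(P_0,0)=0$, we obtain $\cV(P_1,0)=0$.

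\step{Step 5. Conclusion.}
There are thus a generic state $P$ arbitrarily close to $P_1$, and a function $f$ with $\bar f=P$, such that $\limsup_Td(P_0,U_Tf)$ is arbitrarily small. By (a), $U_Tf$ converges weakly to $P$. On functions supported in $\mathcal B$, the $L^1$ distance to the translates of $Q$ is weakly lower semicontinuous, and the norms $\|\cdot\|$ and $\|\cdot\|_{\mathcal E}$ are equivalent. For large $T$ we obtain a chain bounded by $2M$, of cost at most $\eta$ from $Q$, which ends at distance at least $\eps_0$ from all translates of $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Stop a chain of cost $\eta<\eps$ given by Theorem \ref{thm} the first time that $\dist(f,Q)\ge\eps$. Up to that time $\dist(f,Q)\le2\eps$, and $\mathcal L$ can increase only at the jumps. So $\mathcal L(f)\le\mathcal L(Q)+C\eta$, and we let $\eta\to0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{deform}}

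{\em Step 1. Proof of (i).}
We work with radial $C^k$ densities $\rho$ near $\rho_P$, supported in a closed annulus whose interior contains the support of $\rho_P$. Let $\phi$ be the potential of $\rho$. The density of $\FF(\JJ)$ in this potential is
\begin{equation}\label{dens}
\frac{2\pi}s\iint\FF(\JJ)\,\frac{de\,d\ell}{|w|},\qquad de\,d\ell=\tfrac12(s_+-s_-)\,Y[s_-,s_-,s_+]\,Y[s_-,s_+,s_+]\,ds_-ds_+ .
\end{equation}
Put $s_\pm=s\pm y_\pm^2$. By \eqref{henon}, the singularity of $1/|w|$ disappears. The integrand is then built by smooth operations from the divided differences of $Y$ of order at most two, which are $C^k$ functions depending linearly and boundedly on $\rho\in C^k$. Hence \eqref{dens} defines a smooth map of $C^k$, which is linear in $\FF$.

By \eqref{dJ}, its derivative at $\rho_P$ is $\dot\rho\mapsto\int F_e(\dot\phi-\overline{\dot\phi})\,dv$, where $\dot\phi$ is the potential of $\dot\rho$. This operator is compact. A fixed vector would give $u=F_e(\dot\phi-\overline{\dot\phi})$ with $\cA u=u$, so it vanishes by Lemma \ref{antonov}. The implicit function theorem applies. The solutions are smooth by the argument of Step 2, so it applies at each of them and for every $k$.

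The formula for $\dot P$ follows from \eqref{dJ}. It can be written $(1-\cA)(\dot P-h)=F_e(\phi_h-\overline{\phi_h})$. As $\rho_h$ is radial and supported away from the origin, $\|\phi_h\|_{L^\infty}\le C\|h\|$. This gives the bound in \eqref{Pdot}.

\step{Step 2. Proof of (ii).}
On the support of $P$ we have $\ell/2r^2\le-\phi\le\|P\|/4\pi r$. So $r\ge c$, and then $\phi$, $v$ and $\rho$ are bounded. For $r\ge R_1$ we have $\phi'\ge c/r^2$. If $r_+$ is large, this gives $w^2\ge c/r_+$ on $[r_+/3,r_+/2]$, and so $J\ge c\sqrt{r_+}$. Hence $r_+$ is bounded. Finally,
$$(r^2\rho)'=\pi\iint\pa_J\FF\ \pa_eJ\ (\phi'-\ell r^{-3})\,dw\,d\ell .$$
By \eqref{henon} and \eqref{period}, this is an integral of the same kind as \eqref{dens}. A bound on $\rho$ in $C^k$ thus gives a bound in $C^{k+1}$. \qed

\section{Proof of Lemma \ref{generic}}

{\em Step 1. Variations of the potential.}
Fix $\mu$. Call an open interval of radii {\it admissible} if the circular orbits with radii in its closure belong to $\cO$. Let $\psi$ be smooth and compactly supported in such an interval.

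Superposing bump functions concentrated near circular orbits, we find $h'_n\in C_c^\infty(\cO)$ whose densities are bounded in $L^1$, are supported in a fixed compact subset of the interval, and converge weakly to $\Delta\psi-\psi\int F_e\,dv$. Let $\psi_n$ be the radial solution of
$$\Delta\psi_n-\psi_n\int F_e\,dv=\rho_{h'_n}$$
which vanishes near the origin. Then $\psi_n\to\psi$ locally uniformly, and with all derivatives outside that compact set.

By \eqref{Pdot}, $\psi_n$ is, up to a constant, the variation of the potential in the direction $h'_n+F_e\overline{\psi_n}$. This function vanishes to infinite order outside $\cO$, so it is a $C^\infty$ limit of elements of $C_c^\infty(\cO)$. Thus $\psi$ can be approximated, in the same sense, by varying finitely many of the $\mu_i$.

\step{Step 2. Exceptional potentials.}
For almost every $\mu$, the five functions
\begin{equation}\label{five}
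1,\quad r^{-2},\quad r^{-4},\quad\phi,\quad r^{-2}\phi
\end{equation}
are linearly independent on every admissible interval. Indeed, their determinant at five distinct rational radii is a nonzero polynomial in the values of $\phi$, and is unchanged when a constant is added to $\phi$. By Step 1, the map from $\mu$ to these values, taken modulo constants, is a submersion.

\step{Step 3. Transversality.}
Fix such a $\mu$ and a noncircular orbit in $\cO$. Since $\pa_J\FF<0$, the circular orbit with the same $L$ also lies in $\cO$. So $(r_-,r_+)$ contains an admissible interval. A variation $\psi$ supported there does not change the relation between $(r_-,r_+)$ and $(e,\ell)$, and it changes $J(e,\ell)$ by $-\frac1\pi\int\psi\,dr/|w|$. The five first and second derivatives of $J$ therefore change by nonzero multiples of the integrals of $\psi$ against
$$|w|^{-3},\quad r^{-2}|w|^{-3},\quad|w|^{-5},\quad r^{-2}|w|^{-5},\quad r^{-4}|w|^{-5}.$$
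These functions are independent, because those in \eqref{five} are. We can thus vary the Hessian of $J$ freely while keeping its gradient fixed.

By Step 1, at fixed $(r_-,r_+)$ the map $\mu\mapsto\pa\Omega/\pa\JJ$ is a submersion into the symmetric matrices, and each of the maps $\mu\mapsto\pa_\pm\Omega$ is a submersion into $\RR^2$. For each $n$, the set of $(\mu,r_-,r_+)$ at which the first $n$ coordinates of $\mu$ suffice for this is open. On that set we freeze the other coordinates. Fubini's theorem then gives (a) for almost every $\mu$. The parametric form of Sard's theorem shows that $0$ is a regular value of $\pa_\pm\Omega$ for almost every $\mu$, which gives (b). \qed

\begin{thebibliography}{99}
\bibitem{A} V. A. Antonov, Remarks on the problem of stability in stellar dynamics, Soviet Astronomy 4 (1961).
\bibitem{B} J. Bedrossian, Nonlinear echoes and Landau damping with insufficient regularity, Tunis. J. Math. 3 (2021).
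\bibitem{BT} J. Binney, S. Tremaine, {\it Galactic Dynamics}, 2nd ed., Princeton University Press, 2008.
\bibitem{BKMR} A. Bloch, P. S. Krishnaprasad, J. E. Marsden, T. S. Ratiu, Dissipation induced instabilities, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994).
\bibitem{DBF} J. P. Doremus, G. Baumann, M. R. Feix, Stability of a self gravitating system with phase space density function of energy and angular momentum, Astron. Astrophys. 29 (1973).
\bibitem{EG} S. Even, O. Goldreich, DES-like functions can generate the alternating group, IEEE Trans. Inform. Theory 29 (1983).
\bibitem{GOM} R. W. Gould, T. M. O'Neil, J. H. Malmberg, Plasma wave echo, Phys. Rev. Lett. 19 (1967).
\bibitem{GL} Y. Guo, Z. Lin, Unstable and stable galaxy models, Comm. Math. Phys. 279 (2008).
\bibitem{GR} Y. Guo, G. Rein, A non-variational approach to nonlinear stability in stellar dynamics applied to the King model, Comm. Math. Phys. 271 (2007).
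\bibitem{KPS} B. Kazandjian, E. Pozzoli, M. Sigalotti, Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960.
\bibitem{Le} M. Lemou, Extended rearrangement inequalities and applications to some quantitative stability results, Comm. Math. Phys. 348 (2016).
\bibitem{LMR1} M. Lemou, F. M\'ehats, P. Rapha\"el, A new variational approach to the stability of gravitational systems, Comm. Math. Phys. 302 (2011).
\bibitem{LMR2} M. Lemou, F. M\'ehats, P. Rapha\"el, Orbital stability of spherical galactic models, Invent. Math. 187 (2012).
\bibitem{MP} L. Mar\'echal, J. Perez, Radial orbit instability as a dissipation-induced phenomenon, arXiv:1003.2354.
\bibitem{MPf} P. J. Morrison, D. Pfirsch, Free-energy expressions for Vlasov equilibria, Phys. Rev. A 40 (1989).
\bibitem{MV} C. Mouhot, C. Villani, On Landau damping, Acta Math. 207 (2011).
\bibitem{PP} P. L. Palmer, J. Papaloizou, Instability in spherical stellar systems, Mon. Not. R. Astron. Soc. 224 (1987).
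\bibitem{PA} J. Perez, J.-J. Aly, Stability of spherical stellar systems I: Analytical results, Mon. Not. R. Astron. Soc. 280 (1996).
\bibitem{Pf} K. Pfaffelmoser, Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data, J. Differential Equations 95 (1992).
\bibitem{PS} E. V. Polyachenko, I. G. Shukhman, On the nature of the radial orbit instability in spherically symmetric collisionless stellar systems, arXiv:1504.03513.
\bibitem{V} I. Vrko\v c, Integral stability (in Russian), Czechoslovak Math. J. 9 (1959), 71--129.
\bibitem{WGLZ} Z. Wang, Y. Guo, Z. Lin, P. Zhang, Unstable galaxy models, Kinet. Relat. Models 6 (2013).
\end{thebibliography}

\end{document}
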